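\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\title{A direct construction of a virtually ample, non-ample field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Srinivasan proved that a field can satisfy the Mordell conjecture and yet have a pseudo-algebraically closed quadratic extension. Such a field is virtually ample but not ample. We give a short proof, in which the field is generated by the real and imaginary parts of generic complex points on a fixed list of plane curves.
\end{abstract}

\maketitle

\section{Introduction}

Ample fields were introduced by Pop \cite{pop}, under the name of large fields, in his work on embedding problems in Galois theory.

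\begin{definition}[\cite{pop,bf}]
A field $k$ is \textup{\textsf{ample}} if the $k$-points of a geometrically integral $k$-variety are Zariski-dense as soon as one of them is smooth. It is \textup{\textsf{virtually ample}} if it has an ample extension of finite degree.
\end{definition}

For example, $k$ is ample if it is pseudo-algebraically closed (PAC), that is, if every geometrically integral $k$-variety has a $k$-point.

Bary-Soroker and Fehm \cite{bf} raised the question of whether virtual ampleness implies ampleness. Srinivasan \cite[Theorem~3.7]{sri} showed that it does not. She found a field $L$ that has a PAC quadratic extension, although every $L$-curve of genus at least $2$ has only finitely many $L$-points. Johnson and Ye \cite{jy} later obtained other counterexamples from model theory. Their fields exclude the points of one chosen curve, and do not have this finiteness property for all curves.

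We give a simpler proof of Srinivasan's full statement (Theorem~\ref{main}). We keep her idea of adjoining conjugate pairs of generic points and applying Faltings's theorem at a finitely generated stage; it builds on work of Geyer and Jarden \cite{gj} and of Jarden and Poonen \cite{jp}. There are two changes.

First, \cite{sri} constructs by simultaneous induction a tower of fields, an involution of each field, and an enumeration of the varieties that arise at each stage. We fix a transcendence basis of $L$ in $\R$ at the outset. Then a single list of plane curves, chosen in advance, is enough, and the involution is complex conjugation.

Second, to see that no new points appear on curves of genus at least $2$, \cite{sri} uses the de Franchis--Severi theorem, a factorization lemma for maps from products, and Galois descent. We prove the case of \cite[Lemma~3.4]{sri} that we need by dividing one differential form by another (Lemma~\ref{nonew}). This device is classical, and is familiar from the Castelnuovo--de Franchis theorem.

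We quote two results. The first is also the arithmetic input to \cite{sri}. The second is the textbook test for the PAC property; the remarks at the end recall its short proof in the case we use.

\begin{theorem}[{Faltings \cite[Theorem~3]{fal}}]\label{faltings}
Over a finitely generated field extension of $\Q$, a curve of genus at least $2$ has only finitely many rational points.
\end{theorem}

\begin{lemma}[{\cite[Theorem~12.2.3]{fj}}]\label{test}
Let $M$ be an algebraic extension of an infinite field $K$. If every absolutely irreducible polynomial in $K[Z,W]$ has a zero in $M^2$, then $M$ is PAC.
\end{lemma}

\section{Notation}

Varieties over a field are separated schemes of finite type. Curves are smooth, geometrically integral varieties of dimension $1$, and need not be projective. The genus of a curve is that of its smooth projective model. We write $k(C)$ for the function field of a $k$-curve $C$. The fields we construct are subfields of $\CC$. A bar always denotes complex conjugation, and $i=\sqrt{-1}$.

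\section{Proof}

The following lemma rests on an algebraic form of the fact that a real-valued holomorphic function is constant.

\begin{lemma}\label{nonew}
Let $k$ be a subfield of $\R$ and let $f\in k[Z,W]$ be absolutely irreducible. Let $(z,w)\in\CC^2$ be a zero of $f$ such that $z$ and $\bar z$ are algebraically independent over $k$. Put
\[
F=k(\operatorname{Re}z,\operatorname{Im}z,\operatorname{Re}w,\operatorname{Im}w).
\]
Then $C(F)=C(k)$ for every $k$-curve $C$ of genus at least $2$.
\end{lemma}

\begin{proof}
Let $X$ be the smooth projective model of $\{f=0\}$ over $k(i)$. The point $(z,w,\bar z,\bar w)$ lies on the integral surface $\{f=0\}\times\{f=0\}$ and has transcendence degree $2$ over $k(i)$, so it is generic. Thus $F(i)=k(i,z,w,\bar z,\bar w)$ is the function field of $X\times X$, and the two factors have function fields $E=k(i,z,w)$ and $\bar E$. A real element of $E$ or of $\bar E$ is its own conjugate, so it lies in $E\cap\bar E=k(i)$. Hence
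\begin{equation}\label{real}
E\cap\R=\bar E\cap\R=k. \tag{$\ast$}
\end{equation}

View a point $P\in C(F)$ as a rational map $\varphi\colon X\times X\dashrightarrow C_{k(i)}$. If $\varphi$ is constant, then the coordinates of $P$ lie in $k(i)\cap\R=k$, as required. Suppose instead that $\varphi$ is dominant.

Since the genus is at least $2$, the smooth projective model of $C$ has linearly independent regular $1$-forms $\omega_1,\omega_2$ defined over $k$. Write $\omega_2=h\omega_1$, with $h\in k(C)$ nonconstant. As a map to the projective model, $\varphi$ is defined outside a finite set. So the forms $\varphi^*\omega_j$ have no polar divisor, and are regular on the smooth surface $X\times X$. By the K\"unneth formula, a regular $1$-form on $X\times X$ is a sum of forms pulled back from the two factors. Therefore
\[
\varphi^*\omega_j=a_j\,dz+b_j\,d\bar z,\qquad\text{with } a_j\in E,\ b_j\in\bar E\qquad(j=1,2).
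\]
The forms $dz$ and $d\bar z$ are linearly independent over $F(i)$, so pulling back $\omega_2=h\omega_1$ gives
\[
a_2=h(P)\,a_1,\qquad b_2=h(P)\,b_1,
\]
where $h(P)=h\circ\varphi$. We have $\varphi^*\omega_1\neq0$, because $\varphi$ is dominant and the characteristic is $0$. Thus $a_1\ne0$ or $b_1\ne0$, and $h(P)$ lies in $E$ or in $\bar E$. But $h(P)\in F\subset\R$, so $h(P)\in k$ by \eqref{real}. This is impossible, since $h$ is nonconstant and $\varphi$ is dominant.
\end{proof}

\begin{theorem}[Srinivasan]\label{main}
There is a field $L\subset\R$, with quadratic extension $M=L(i)$, such that
\begin{itemize}
\item every $L$-curve of genus at least $2$ has finitely many $L$-points, and
\item every geometrically integral $M$-variety of positive dimension has infinitely many $M$-points.
\end{itemize}
Consequently $M$ is PAC, and $L$ is virtually ample but not ample.
\end{theorem}

\begin{proof}
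Choose real numbers $x_1,y_1,x_2,y_2,\ldots$ that are algebraically independent over $\Q$. Put $K_n=\Q(x_1,y_1,\ldots,x_n,y_n)$ for $n\ge0$, and $K=\bigcup_n K_n$. Since $K$ is countable, we can list the absolutely irreducible polynomials in $K[Z,W]$ that involve $W$ as $f_1,f_2,\ldots$, with each occurring infinitely often. We may assume that $f_n\in K_{n-1}[Z,W]$ for all $n$: replace $f_n$ by $W$ whenever this fails, which removes only finitely many occurrences of each polynomial.

The number $z_n=x_n+iy_n$ is transcendental over $K_{n-1}$, so $f_n(z_n,W)$ is nonconstant. Let $w_n=u_n+iv_n$ be a root, with $u_n,v_n\in\R$, and define
\[
L=\Q(x_n,y_n,u_n,v_n : n\geq1),\qquad M=L(i).
\]
Both $w_n$ and $\bar w_n$ are algebraic over $K_n$. Hence $L_n=K_n(u_1,v_1,\ldots,u_n,v_n)$ is a finite extension of $K_n$, and $L=\bigcup_n L_n$ is algebraic over $K$.

Let $C$ be an $L$-curve of genus at least $2$. It is defined over some $L_m$. For each $n>m$, the numbers $z_n,\bar z_n$ are algebraically independent over $K_{n-1}$, hence over $L_{n-1}$, and Lemma~\ref{nonew} gives $C(L_n)=C(L_{n-1})$. So $C(L)=C(L_m)$, which is finite by Theorem~\ref{faltings}. Taking for $C$ the Fermat quartic, which has a rational point, shows that $L$ is not ample.

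Every absolutely irreducible $f\in K[Z,W]$ has infinitely many zeros in $M^2$. Indeed, if $f$ involves $W$, it vanishes at $(z_n,w_n)$ for infinitely many $n$, and otherwise $f$ is linear. Since $M/K$ is algebraic, $M$ is PAC by Lemma~\ref{test}. Finally, if a geometrically integral $M$-variety of positive dimension had only finitely many $M$-points, deleting them would leave a geometrically integral variety with none.
\end{proof}

\subsection*{Remarks.}
\begin{itemize}
\item We used Lemma~\ref{test} only in characteristic $0$, and knowing that each polynomial has infinitely many zeros. Here is the standard proof in that case. Let $V$ be a geometrically integral $M$-variety, which we may take to be affine of positive dimension. It comes from a variety $V'$ over a finite extension $K'\subset M$ of $K$. The Weil restriction $R=\operatorname{Res}_{K'/K}V'$ is geometrically a product of conjugates of $V'$, so it is geometrically integral. By Bertini's theorem $R$ contains a $K$-curve. This curve is birational over $K$ to a plane curve, and so has an $M$-point. The multiplication map $K'\otimes_KM\to M$ sends this point of $R(M)=V'(K'\otimes_KM)$ to a point of $V(M)$.
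\item Some form of Faltings's theorem is unavoidable, since the first assertion of Theorem~\ref{main} implies the Mordell conjecture over $\Q$.
\end{itemize}

\begin{thebibliography}{BSF13}

\bibitem[BSF13]{bf} L.~Bary-Soroker and A.~Fehm, \emph{Open problems in the theory of ample fields}, in Geometric and differential Galois theories, S\'emin. Congr. 27, Soc. Math. France, 2013. arXiv:1106.1310.

\bibitem[Fal84]{fal} G.~Faltings, \emph{Complements to Mordell}, Chapter~VI of G.~Faltings, G.~W\"ustholz et al., Rational points, Aspects of Mathematics E6, Vieweg, 1984.

\bibitem[FJ23]{fj} M.~D. Fried and M.~Jarden, \emph{Field arithmetic}, 4th ed., Springer, 2023. (Theorem~12.2.3 is Theorem~11.2.3 in the third edition.)

\bibitem[GJ01]{gj} W.-D. Geyer and M.~Jarden, \emph{Non-PAC fields whose Henselian closures are separably closed}, Math. Res. Lett. \textbf{8} (2001), 509--519.

\bibitem[JP16]{jp} M.~Jarden and B.~Poonen, \emph{Galois points on varieties}, J. Ramanujan Math. Soc. \textbf{31} (2016), 189--194.

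\bibitem[JY23]{jy} W.~Johnson and J.~Ye, \emph{Curve-excluding fields}, arXiv:2303.06063.

\bibitem[Pop96]{pop} F.~Pop, \emph{Embedding problems over large fields}, Ann. of Math. (2) \textbf{144} (1996), 1--34.

\bibitem[Sri18]{sri} P.~Srinivasan, \emph{A virtually ample field that is not ample}, arXiv:1810.05184.

\end{thebibliography}

\end{document}
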